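# A face-counting proof of the Borowiecki–Broere conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreib proved that every proper vertex 4-coloring of a planar graph extends to a 4-coloring of the edges in which each color class is a forest and no edge has the color of one of its ends. We give a much shorter proof. Deleting each color class in turn gives four plane graphs, and we count their faces directly, without triangulating. The same count proves the theorem for every vertex 4-coloring with no monochromatic cycle.

## 1. Introduction

Graphs are finite and simple. We give a new proof of the following theorem.

**Theorem 1** (Schreib [8, Theorem 1.1]). *Let $G$ be a planar graph and let $\phi\colon V(G)\to\{1,2,3,4\}$ be a proper coloring. Then there is $\psi\colon E(G)\to\{1,2,3,4\}$ such that each $\psi^{-1}(i)$ is a forest and $\psi(uv)\notin\{\phi(u),\phi(v)\}$ for every edge $uv$.*

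Together with the Four Color Theorem, this shows that every planar graph has such a pair $(\phi,\psi)$, as conjectured by Borowiecki and Broere [1, Conjecture 3].

**Previous work.** Borowiecki and Broere proved their conjecture for certain Hamiltonian triangulations. They also posed a weaker version, in which the vertex classes need only induce forests [1, Conjecture 4]. Cara and Dorfling [2] verified that version for two infinite families.

To my knowledge, Schreib's is the only previous proof of Theorem 1. It uses matroid partition to reduce the theorem to a rank inequality. For 2-connected graphs, it proves that inequality in four steps:

1. Add properly colored diagonals, allowing parallel edges, until every face is a triangle or a two-colored quadrilateral.
2. Triangulate the quadrilaterals with a forest of monochromatic diagonals.
3. Prove by induction that deleting an induced forest from a triangulated plane multigraph leaves a connected graph.
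4. Remove all the added diagonals, in an order given by rooted dual trees, while tracking the components of four subgraphs.

**What is new.** We replace steps 1, 3 and 4 by one observation. When the vertices of color $i$ are deleted from a plane graph, every face of what remains either contains a deleted vertex or is an original face whose boundary misses color $i$. Summing over $i$ gives Lemma 2 below, and the rank inequality then follows from Euler's formula. No triangulation, connectivity lemma or deletion order is needed.

Two ideas are taken from [8]: the reduction to a rank inequality, and the choice between two crossing diagonals in step 2. No result of [8] is assumed.

Section 2 contains the proof. Like the proof in [8], it uses the classical matroid partition theorem, and Section 3 recalls a short proof of the case we need. Section 4 extends Theorem 1 to all 4-colorings with no monochromatic cycle. This extension appears to be new, and it proves [1, Conjecture 4] without the Four Color Theorem.

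**Notation and standard facts.** Plane graphs are drawn on the sphere with polygonal arcs, and subgraphs inherit the drawing. Write $n(J)$, $m(J)$ and $f(J)$ for the numbers of vertices, edges and faces of $J$. The *rank* $r(J)$ is the largest number of edges in a forest contained in $J$. We use three textbook facts (see [4, Chapter 4]).

* Every face of a 2-connected plane graph is a disk bounded by a cycle.
* Two simple closed curves that cross at a point have another point in common. This is a consequence of the Jordan curve theorem.
* Euler's formula: $r(J)=m(J)-f(J)+1$ for every plane graph $J$, including disconnected and empty ones. For connected $J$ it reads $n(J)+f(J)=m(J)+2$.

## 2. The proof

For a graph $H$ with vertices colored from $\{1,2,3,4\}$, let $H_i$ be the graph obtained by deleting the vertices of color $i$.

**Lemma 2.** *If $H$ is a properly 4-colored 2-connected plane graph, then*
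$$\sum_{i=1}^4 f(H_i)\le n(H)+f(H).$$

*Proof.* Let $q$ be the number of faces of $H$ whose boundary has only two colors. Such a boundary is an even cycle, so it has four distinct consecutive vertices $a,b,a',b'$ with $\phi(a)=\phi(a')\ne\phi(b)=\phi(b')$.

Visit these $q$ faces one at a time. Inside each, draw arcs $aa'$ and $bb'$ that cross once, and keep one of them that closes no cycle with the arcs kept earlier. (Two arcs with the same ends count as a cycle.) This is always possible. Otherwise there would be a cycle through $aa'$ with all vertices colored $\phi(a)$, and a cycle through $bb'$ with all vertices colored $\phi(b)$. The earlier arcs lie in other faces, one in each, so these two cycles would meet only at the crossing, contradicting the Jordan curve theorem.

The $q$ kept arcs form a forest $D$ on the vertex set $V(H)$. It consists of $n(H)-q$ trees, each monochromatic, where an isolated vertex counts as a tree.

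We now count the pairs $(i,R)$ in which $R$ is a face of $H_i$. They are of two kinds.

(a) *The region $R$ contains a vertex of color $i$.* The tree of $D$ through that vertex is connected and disjoint from the drawing of $H_i$, so it lies in $R$. This tree determines both $i$ and $R$. Hence there are at most $n(H)-q$ such pairs.

(b) *The region $R$ contains no vertex of color $i$.* Then $R$ meets no deleted edge either, since the interior of a deleted edge lies in the same face of $H_i$ as its deleted end. So $R$ is a face of $H$. Its boundary lies in $H_i$ and therefore misses color $i$. Exactly $q$ face boundaries of $H$ miss two colors, and the others miss at most one. Hence there are at most $f(H)+q$ such pairs.

The two bounds add up to $n(H)+f(H)$. ∎

We use the following special case of the matroid partition theorem [5, Theorem 1c].

**Lemma 3.** *Let $G_1,\dots,G_4$ be subgraphs of a graph $G$. Suppose that $\sum_i r(H\cap G_i)\ge m(H)$ for every subgraph $H$ of $G$. Then $E(G)$ can be partitioned into forests $F_1,\dots,F_4$ with $F_i\subseteq E(G_i)$.*

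*Proof of Theorem 1.* We need to partition $E(G)$ into forests $F_i\subseteq E(G_i)$, where $G_i=G-\phi^{-1}(i)$. By Lemma 3 it suffices to show that every subgraph $H$ of $G$ satisfies
$$\sum_{i=1}^4 r(H_i)\ge m(H). \tag{1}$$

Every cycle of $H$ lies in one block, so both sides of (1) are additive over the blocks of $H$. The inequality is clear for a single vertex or a single edge. We may therefore assume that $H$ is 2-connected.

Put $m=m(H)$. Each edge of $H$ lies in exactly two of the graphs $H_i$. Euler's formula and Lemma 2 give
$$\sum_{i=1}^4 r(H_i)=2m-\sum_{i=1}^4 f(H_i)+4\;\ge\;2m-\bigl(n(H)+f(H)\bigr)+4=m+2.$$
This proves (1). ∎

## 3. A proof of Lemma 3

This section is not new, and is included to keep the paper self-contained. It is the standard deletion proof of Rado's theorem on independent transversals [6]; see [7, 9].

Let $U$ be the disjoint union of $G_1,\dots,G_4$. For $X\subseteq E(U)$, let $r(X)$ be the largest size of a forest in $X$. This is the dimension of the span of the incidence vectors of the edges in $X$ over $\mathbb F_2$, so
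$$r(X)+r(Y)\ge r(X\cup Y)+r(X\cap Y).$$

Give each edge $e$ of $G$ the list $L(e)$ of its copies in $U$, and put $L(A)=\bigcup_{e\in A}L(e)$. The hypothesis says that
$$r(L(A))\ge |A|\qquad\text{for all }A\subseteq E(G). \tag{2}$$
Delete elements from the lists for as long as (2) remains true. By (2), no list is empty.

Suppose that some list $L(e)$ still has two distinct elements $x$ and $y$. Neither can be deleted, so there are sets $A,B\subseteq E(G)\setminus\{e\}$ such that
$$X=L(A\cup\{e\})\setminus\{x\}\quad\text{and}\quad Y=L(B\cup\{e\})\setminus\{y\}$$
satisfy $r(X)\le|A|$ and $r(Y)\le |B|$. Now $X\cup Y=L(A\cup B\cup\{e\})$ and $X\cap Y\supseteq L(A\cap B)$. Hence
$$|A|+|B|\ge r(X\cup Y)+r(X\cap Y)\ge |A\cup B|+1+|A\cap B|,$$
a contradiction.

So every list consists of a single copy. By (2) with $A=E(G)$, these copies form a forest in $U$. Put $e$ in $F_i$ when its remaining copy lies in $G_i$. ∎

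## 4. Colorings with no monochromatic cycle

The count also works when the vertex classes induce forests.

**Theorem 4.** *The conclusion of Theorem 1 holds for every coloring $\phi\colon V(G)\to\{1,2,3,4\}$ of a planar graph $G$ in which no cycle is monochromatic.*

*Proof.* As before, it suffices to prove (1) for a 2-connected subgraph $H$. Let $H$ have $m$ edges, of which $\mu$ have both ends of the same color. Each of these $\mu$ edges lies in three of the graphs $H_i$, so $\sum_i m(H_i)=2m+\mu$.

Let $q$ now be the number of faces whose boundary alternates between two colors. Build $D$ as in Lemma 2, but start from the forest formed by the $\mu$ monochromatic edges. These edges cross no arc, so the same Jordan curve argument lets us add one arc in each of the $q$ faces. Then $D$ consists of $n(H)-\mu-q$ monochromatic trees, and a tree of color $i$ is still disjoint from $H_i$. So there are at most $n(H)-\mu-q$ pairs of kind (a).

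No face boundary is monochromatic, so each misses at most two colors. A boundary that misses two colors either alternates or contains a monochromatic edge, and at most $2\mu$ faces are incident with such an edge. So there are at most $f(H)+q+2\mu$ pairs of kind (b).

Thus $\sum_i f(H_i)\le n(H)+f(H)+\mu=m+2+\mu$, and
$$\sum_{i=1}^4 r(H_i)\ge(2m+\mu)-(m+2+\mu)+4=m+2.$$
This proves (1). ∎

A coloring with no monochromatic cycle is easy to find, as shown by Chartrand, Kronk and Wall [3]. Order the vertices of the planar graph so that each has at most five earlier neighbors. Give each vertex a color from $\{1,2,3\}$ that appears on at most one of its earlier neighbors. No cycle is monochromatic, because its last vertex would have two earlier neighbors of its own color. Theorem 4 therefore proves [1, Conjecture 4] without the Four Color Theorem.
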